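# Exact equilibria and optimal welfare in online recommendation with strategic producers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Jagadeesan, Jordan and Steinhardt proved that when a platform runs exponential weights with learning rate $\eta$, each of $P$ discounted producers exerts effort $O(\eta^{1/(c-1)})$ under full information and $O((P\eta)^{1/c})$ under bandit feedback, where $c$ is the cost exponent. We improve the bandit bound to $O(\eta^{1/(c-1)})$, with no factor $P$ under the usual step-size condition. For small learning rates we replace both bounds by an exact answer: the equilibrium is unique, has a closed form under full information, and is the same to first order under bandit feedback. We also determine the best welfare of any full-information algorithm, exactly for $c\le2$ and within a factor $3/4$ for all $c>1$. Finally, we construct incentive-aware bandit algorithms and show that the worst-case price of bandit feedback in dimension $D$ is $\Theta(D^{1/(2\max\{c,2\}+2)})$.

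## 1. Model

We use the model of [1], with $\beta\in(0,1)$, $c>1$ and $T\ge2$.

Users $u^1,\dots,u^T$ are drawn independently from a distribution $\mathcal D$ on unit vectors in $\mathbb R^D_{\ge0}$, with mean $\bar u$. Since $\langle u,\mathbf 1\rangle\ge1$, we have $\|\bar u\|\ge D^{-1/2}$.

The platform commits to an algorithm. Each producer $j\in[P]$ then chooses content $p_j^1,\dots,p_j^T\in\mathbb R^D_{\ge0}$. In round $t$ the platform sees $u^t$ and recommends $A^t\in[P]\cup\{\bot\}$. It then observes either all the $p_j^t$ (*full information*) or only $\langle u^t,p^t_{A^t}\rangle$ (*bandit feedback*), where $p_\bot^t=0$. Producer $j$ has utility
$$\sum_{t=1}^T\beta^t\big(\Pr[A^t=j]-\|p_j^t\|^c\big).$$
"Equilibrium" means mixed Nash equilibrium.

Replacing $p_j^t$ by $0$ saves $\beta^t\|p_j^t\|^c$ and loses at most $\sum_{s=t+1}^T\beta^s$. So, as noted in [1], a strategy is strictly dominated unless
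$$\|p_j^t\|\le R:=\Big(\frac{\beta}{1-\beta}\Big)^{1/c}\ \text{ for all }t,\qquad p_j^T=0. \tag{1}$$
The *effort* of a producer is $\|p_j^t\|$. The *welfare* in round $t$ is $\mathrm{Wel}_t=\mathbb E\langle u^t,p^t_{A^t}\rangle$, and the average welfare is $\mathrm{Wel}=\frac1{T-1}\sum_{t<T}\mathrm{Wel}_t$.

**Exponential weights.** Let $\sigma_j(x)=e^{x_j}/\sum_ke^{x_k}$. Given $\eta_1\ge\dots\ge\eta_T>0$ and $\gamma\in(0,1)$, the platform recommends $j$ to user $u$ with probability
$$\pi_j^t(u)=(1-\gamma)\,\sigma_j\big(\eta_t\langle u,S^t\rangle\big)+\frac\gamma P,\qquad S_k^t=\sum_{\tau<t}\hat p_k^\tau,$$
where $\langle u,S^t\rangle=(\langle u,S_k^t\rangle)_{k\in[P]}$.

LinHedge uses $\hat p_k^\tau=p_k^\tau$. LinEXP3 uses an estimate that is unbiased given the history before round $\tau$. When $\Sigma=\mathbb E[uu^\top]$ is invertible, the importance-weighted estimator of Neu and Olkhovskaya [2] is
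$$\hat p_k^\tau=\frac{\mathbb 1[A^\tau=k]}{\pi_k^\tau(u^\tau)}\,\Sigma^{-1}u^\tau\langle u^\tau,p_k^\tau\rangle. \tag{2}$$
For $D=1$ this gives the classical EXP3.

## 2. Previous and new results

Put
$$h_t=\sum_{s=t+1}^T\beta^{s-t}\eta_s,\qquad H_t=\eta_{t+1}\sum_{n=1}^{T-t}n\beta^n .$$
For fixed $\beta$ and $t<T$, both are $\Theta(\eta_{t+1})$.

### 2.1 What was known

To my knowledge, the best results for this model are those of [1], numbered here as in the arXiv version.

- **LinHedge (Theorem 1).** Equilibrium effort is at most $\big((1-\gamma)\eta_{t+1}\sum_{n=1}^{T-t}\beta^n\big)^{1/(c-1)}$.
- **LinEXP3 (Theorem 2).** For nonnegative unbiased estimates, effort is at most $((1-\gamma)PRH_t)^{1/c}$. The authors suggest that the factor $P$ may be an artifact. Neither theorem comes with a lower bound.
- **Welfare (Theorem 7 to Proposition 12).** Their full-information algorithm PunishUserUtility guarantees $(1-\varepsilon)W$ in every round $t<T$, where $W\ge\beta^{1/c}\|\bar u\|$ is the value of a constrained program. The general upper bound is $R$. The two are shown to match only as $c\to\infty$ with $P\ge|\operatorname{supp}\mathcal D|$.

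Two problems are left open there: closing the welfare gap for finite $c$, even for two users, and designing incentive-aware algorithms for bandit feedback.

Related work uses different models. Esmaeili, Shin and Slivkins [3] study undiscounted arms with scalar rewards that pay for effort only when pulled. Golrezaei, Hajiaghayi and Shin [4] study one-shot contests with scalar quality.

### 2.2 Exponential weights

Call an unbiased estimator *stable from round $t$* if
$$\eta_{\tau+1}|\langle u,\hat p_k^\tau\rangle|\le1,\qquad \eta_{\tau+1}\,\mathbb E\big[\langle u,\hat p_k^\tau\rangle^2\mid\text{history before }\tau\big]\le\|p_k^\tau\|$$
for all $t\le\tau<T$, all $k$, all $u\in\operatorname{supp}\mathcal D$, and all profiles satisfying (1).

**Theorem 1.** In every equilibrium, for every $j$ and $t<T$, the following hold almost surely.

(a) For LinHedge, $\|p_j^t\|\le\big((1-\gamma)\|\bar u\|h_t/(4c)\big)^{1/(c-1)}$.

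(b) For LinEXP3 with nonnegative unbiased estimates, $\|p_j^t\|\le\big((1-\gamma)PH_t/2\big)^{1/(c-1)}$.

(c) For LinEXP3 with possibly signed estimates that are stable from round $t$,
$$\|p_j^t\|\le\big(3(1-\gamma)H_t\big)^{1/(c-1)}.$$
Estimator (2) is stable from round $t$ if $\eta_{t+1}\le\gamma\lambda_{\min}(\Sigma)/(PR)$.

Part (b) has the hypotheses of [1, Theorem 2], and is strictly stronger whenever that theorem improves on (1). Part (c) also removes $P$. Its step-size condition is the one in the regret bound [2, Theorem 1], scaled to rewards of size $R$.

The next theorem identifies the equilibrium. Define
$$q^t=\left(\frac{(1-\gamma)(P-1)}{cP^2}\,\|\bar u\|\,h_t\right)^{\frac1{c-1}}\frac{\bar u}{\|\bar u\|},\qquad \epsilon_t=\Big(\frac1t\sum_{\tau\le t}\eta_\tau^{2/(c-1)}\Big)^{1/2}.$$

**Theorem 2.** Fix $P\ge2$, $\beta$, $c$, $\mathcal D$ and a constant $a>1$. There are $\eta_0,C>0$ such that the following hold for every $T$, every $\gamma\le1-1/a$, and every schedule with $\eta_1\le\eta_0$.

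(a) LinHedge has exactly one equilibrium, namely $p_j^t=q^t$ for all $j$ and $t$.

(b) Suppose that $\eta_1\le a\gamma^2$ and $t\eta_t^2\le a\gamma$ for all $t$. Then LinEXP3 with estimator (2) has exactly one equilibrium. It is pure and symmetric, and
$$\|p_j^t-q^t\|\le C\epsilon_t\|q^t\|.$$

The conditions in (b) cover fixed $\gamma$ with $\eta_t=\eta_1/\sqrt t$, where $\epsilon_t\to0$ as $t\to\infty$. They also cover fixed $\gamma$ with $\eta\asymp T^{-1/2}$, and the tuning $\eta\asymp T^{-2/3}$, $\gamma\asymp T^{-1/3}$ of [2, Theorem 1]. In those two cases $\epsilon_t=\eta^{1/(c-1)}\to0$ as $T\to\infty$.

In these regimes the true bandit effort has order $(\eta/P)^{1/(c-1)}$, against the previous bound $(P\eta)^{1/c}$. The exponent in every part of Theorem 1 is therefore optimal. The constant in Theorem 1(a) is attained when $P=2$.

### 2.3 Optimal welfare

Let $\mathrm{OPT}_{\rm full}$ and $\mathrm{OPT}_{\rm bandit}$ be the suprema of $\mathrm{Wel}$ over all algorithms with the given feedback and all their equilibria. Define
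$$\omega=\max\Big\{\mathbb E\max_j\langle u,p_j\rangle:\ p_j\in\mathbb R^D_{\ge0},\ \sum_{j=1}^P\|p_j\|^c\le1\Big\},\qquad W^*=\beta^{1/c}\omega .$$
Also let $\kappa_c=\max_{0<\theta\le1}\theta^{1/c}(1-\theta/4)$. Then $\kappa_c\ge3/4$, and $\kappa_c\to1$ as $c\to\infty$.

**Theorem 3.** For every instance, $\kappa_cW^*\le\mathrm{OPT}_{\rm full}\le W^*$. Moreover, $\mathrm{OPT}_{\rm full}=W^*$ in each of these cases:

(i) $c\le2$, where $W^*=\beta^{1/c}\|\bar u\|$;

(ii) $\mathcal D$ is uniform on two users and $P\ge2$, where $W^*=\beta^{1/c}\max\{\|\bar u\|,2^{-1/c}\}$.

The values in (i) and (ii) equal the guarantees in [1, Propositions 8 and 11]. So PunishUserUtility is optimal for average welfare in those cases, as $\varepsilon\to0$.

**Theorem 4.** Let $b=\max\{c,2\}$.

(a) For every instance, $\mathrm{OPT}_{\rm bandit}\ge\frac1{128}D^{-1/(2b+2)}W^*$.

(b) For every $D\ge2$ there is a $\mathcal D$ with $\mathrm{OPT}_{\rm bandit}\le3\sqrt P\,(1-\beta)^{-1/c}D^{-1/(2b+2)}W^*$.

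(c) If every hyperplane through the origin has $\mathcal D$-measure zero, then $\mathrm{OPT}_{\rm bandit}\ge\frac3{32}W^*$.

Hence, for fixed $P,\beta,c$ and uniformly in $T$,
$$\sup_{\mathcal D}\frac{\mathrm{OPT}_{\rm full}}{\mathrm{OPT}_{\rm bandit}}=\Theta\big(D^{1/(2b+2)}\big).$$

Every algorithm constructed for Theorems 3 and 4 gives each producer a strictly dominant strategy, and meets its guarantee in each round $t<T$.

## 3. Proof of Theorem 1

For a pure profile $\mathbf p$, write
$$F_j^t(\mathbf p)=\Pr[A^t=j],\qquad G_j^s(\mathbf p)=\sum_{t>s}\beta^{t-s}\nabla_{p_j^s}F_j^t(\mathbf p).$$
We use $G$ only for LinHedge and for estimator (2). In those cases $F_j^t$ is smooth, being an average over bounded user sequences of a finite sum of smooth functions.

Let $\phi(v)=(\|v\|/c)^{1/(c-1)}v/\|v\|$, with $\phi(0)=0$. This is the inverse of the gradient of $\|p\|^c$. The first-order conditions on the orthant say that every best response satisfies
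$$p_j^s=\phi\big((\mathbb E\,G_j^s)_+\big). \tag{3}$$
Here the expectation is over the opponents' strategies, and $v_+$ is the coordinatewise positive part.

**Part (a).** For LinHedge and $t>s$,
$$\nabla_{p_j^s}F_j^t=(1-\gamma)\eta_t\,\mathbb E\big[u\,\chi_j(\eta_t\langle u,S^t\rangle)\big],\qquad \chi_j:=\sigma_j(1-\sigma_j). \tag{4}$$
So $0\le G_j^s\le(1-\gamma)h_s\bar u/4$ coordinatewise, and (3) gives the claim.

**Parts (b) and (c).** We prove the bound at round $t_0$. Let $M\le R$ be the essential supremum, in the equilibrium, of $\|p_k^\tau\|$ over all $k$ and all $\tau\ge t_0$.

Consider any pure profile that satisfies (1) and is bounded by $M$ from round $t_0$ on. Fix $t>t_0$ and a user $u$, and put $Y_\tau=\sigma_j(\eta_t\langle u,S^\tau\rangle)$. We claim that for $t_0\le\tau<t$,
$$|\mathbb EY_{\tau+1}-\mathbb EY_\tau|\le\tfrac12K\eta_tM, \tag{5}$$
where $K=P/2$ in case (b) and $K=3$ in case (c).

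Condition on the history before round $\tau$. Put $x=\eta_t\langle u,S^\tau\rangle$, $z_k=\eta_t\langle u,\hat p_k^\tau\rangle$ and $f(\theta)=\sigma_j(x+\theta z)$. Then $Y_{\tau+1}-Y_\tau=f(1)-f(0)$, and $0\le\mathbb Ez_k\le\eta_tM$.

In case (b), $z\ge0$ and $|\partial_k\sigma_j|\le1/4$. So $|f(1)-f(0)|\le\frac14\sum_kz_k$, which gives (5).

In case (c), we have $f'(0)=\sigma_j(x)\sum_{k\ne j}\sigma_k(x)(z_j-z_k)$, so $|\mathbb Ef'(0)|\le\eta_tM/4$. Let $\bar z$ and $V$ be the mean and variance of the $z_k$ under the weights $\sigma(x+\theta z)$. Then
$$f''(\theta)=f(\theta)(z_j-\bar z)^2-f(\theta)V,$$
and both terms lie in $[0,V]$. Stability gives $\|z\|_\infty\le1$, and therefore
$$|f''(\theta)|\le V\le e^{2\theta}\sum_k\sigma_k(x)z_k^2 .$$
Stability also gives $\mathbb Ez_k^2\le\eta_tM$. Since $\int_0^1(1-\theta)e^{2\theta}d\theta=(e^2-3)/4<5/4$, Taylor's formula proves (5).

Now let producer $j$ replace $p_j^s$ by $0$, for some $t_0\le s<T$. This does not change the law of $Y_s$. Summing (5) over $s\le\tau<t$ for both profiles, and averaging over $u$, shows that $F_j^t$ changes by at most $(1-\gamma)K(t-s)\eta_tM$. A best response must therefore satisfy
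$$\|p_j^s\|^c\le(1-\gamma)KM\sum_{t>s}(t-s)\beta^{t-s}\eta_t\le(1-\gamma)KH_{t_0}M .$$
Taking the essential supremum gives $M^c\le(1-\gamma)KH_{t_0}M$, as required.

**Stability of (2).** Let $L=P/(\gamma\lambda_{\min}(\Sigma))$. Since $\pi_k^\tau\ge\gamma/P$, we have $|\langle u,\hat p_k^\tau\rangle|\le LR$. Conditionally on the history,
$$\mathbb E\langle u,\hat p_k^\tau\rangle^2\le\frac P\gamma\|p_k^\tau\|^2\,u^\top\Sigma^{-1}u\le LR\|p_k^\tau\|.$$
So $\eta_{t+1}LR\le1$ suffices. ∎

## 4. Proof of Theorem 2

We treat both algorithms together. Constants $C$ depend only on $P,\beta,c,\mathcal D,a$, and $\eta_0$ is taken sufficiently small in terms of these.

Put $B=1$ for LinHedge and $B=1/\gamma$ for LinEXP3. In both cases
$$B^2\eta_1\le a,\qquad B\eta_1\le\sqrt{a\eta_0}.$$
In particular, estimator (2) is stable from round 1. Also put $\lambda=\beta^{-1/4}>1$.

Under bandit feedback, changing one content vector changes all later importance weights as well as the law of the path. The next lemma controls both effects through a complex perturbation.

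**Lemma 5.** At every profile satisfying (1), for all $j,k$ and all $s,\tau<t$,
$$\big\|\nabla_{p_k^\tau}\nabla_{p_j^s}F_j^t\big\|_{\rm op}\le C\eta_{s+1}\lambda^{n},\qquad n=t-\min\{s,\tau\}.$$

*Proof.* For real $x$ and complex $z$ with $\|z\|_\infty\le1/10$, we have $|e^{z_i}-1|\le1.1\|z\|_\infty$. Hence
$$\left|\frac{\sigma_i(x+z)}{\sigma_i(x)}-1\right|=\left|\frac{e^{z_i}}{\sum_l\sigma_l(x)e^{z_l}}-1\right|\le3\|z\|_\infty. \tag{6}$$
The denominator does not vanish. The same relative bound holds for $(1-\gamma)\sigma_i+\gamma/P$.

Fix users $u^1,\dots,u^t$ and arms $i_1,\dots,i_t$ with $i_t=j$. Along this path, the scores and probabilities are functions of the profile, and
$$F_j^t=\mathbb E_{u^1,\dots,u^t}\sum_{i_1,\dots,i_{t-1}}\ \prod_{m\le t}\pi^m_{i_m}(u^m). \tag{7}$$

Add $\zeta v$ to $p_j^s$ and $\zeta'v'$ to $p_k^\tau$, where $v,v'$ are real unit vectors and $\zeta,\zeta'\in\mathbb C$. Extend inner products bilinearly, and mark perturbed quantities with a tilde. Let
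$$e_m=\eta_m\max_i\|\tilde S_i^m-S_i^m\|.$$
Then $e_m=0$ for $m\le t-n$.

If $e_m\le1/10$, then (6) gives $|1/\tilde\pi^m|\le2P/\gamma$ and $|1/\tilde\pi^m-1/\pi^m|\le6Pe_m/\gamma$. Substituting into (2) and using $\eta_{m+1}\le\eta_m$, we get
$$e_{m+1}\le(1+C_0B\eta_1)e_m+C_0B\eta_{m+1}\big(|\zeta|\mathbb 1[m=s]+|\zeta'|\mathbb 1[m=\tau]\big)$$
for a constant $C_0\ge1$. For LinHedge this inequality is immediate.

Set
$$r=\frac1{20\,C_0Bn(1+C_0B\eta_1)^n}.$$
On the polydisc $|\zeta|\le r/\eta_{s+1}$, $|\zeta'|\le r/\eta_1$, induction gives $e_m\le1/(10n)$ for all $m\le t$. So (7) is holomorphic there.

Only the last $n$ factors of each product are perturbed. By (6), each grows in modulus by a factor of at most $1+0.3/n$. Thus $|\tilde F_j^t|\le2$ on the polydisc. Cauchy's estimate bounds the mixed derivative at the origin by
$$\frac{2\eta_{s+1}\eta_1}{r^2}\le C\eta_{s+1}(B^2\eta_1)\,n^2(1+C_0B\eta_1)^{2n}.$$
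This is at most $C\eta_{s+1}\lambda^n$ once $(1+C_0\sqrt{a\eta_0})^2\le\sqrt\lambda$. ∎

An equilibrium exists. Indeed, Glicksberg's theorem [5] says that a game with compact metric strategy sets and continuous payoffs has a mixed equilibrium. We apply it to the strategies satisfying (1), which dominate all others.

Let $\mathcal S$ be the union of the supports of all producers' strategies in all equilibria. By continuity, each support point is a best response. Put
$$d_\tau=\sup_{p,p'\in\mathcal S}\|p^\tau-p'^\tau\|\le2R,\qquad g_s=(1-\gamma)\frac{P-1}{P^2}h_s\bar u .$$
Then $q^s=\phi(g_s)$, and $\eta_{s+1}/C\le\|g_s\|\le C\eta_{s+1}$ for $s<T$. By Theorem 1,
$$\|p^\tau\|\le C\eta_{\tau+1}^{1/(c-1)}\qquad(p\in\mathcal S,\ \tau<T). \tag{8}$$

**Lemma 6.** For every $\mathbf p\in\mathcal S^P$ and $s<T$,
$$\|G_j^s(\mathbf p)-g_s\|\le C\eta_{s+1}\Big(\epsilon_s+\eta_1\sum_{\tau<s}d_\tau\Big).$$

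*Proof.* Let $\mathbf p^\circ$ be $\mathbf p$ with all content from round $s$ on set to zero. Integrating Lemma 5 along the segment between the two profiles and using (8),
$$\|G_j^s(\mathbf p)-G_j^s(\mathbf p^\circ)\|\le C\eta_{s+1}^{1+1/(c-1)}\sum_{n\ge1}n(\beta\lambda)^n\le C\eta_{s+1}\epsilon_s .$$

We can compute the gradient at $\mathbf p^\circ$ exactly. Change producer $j$'s round-$s$ content from $0$ to $\zeta v$. All estimates from round $s$ on vanish except $\hat p_j^s=\zeta Z$. Here $Z$ is bounded, $\mathbb E[Z\mid S^s]=v$, and the law of $(S^s,Z)$ does not depend on $\zeta$. Differentiating at $\zeta=0$ gives
$$\nabla_{p_j^s}F_j^t(\mathbf p^\circ)=(1-\gamma)\eta_t\,\mathbb E\big[u\,\chi_j(\eta_t\langle u,S^s\rangle)\big].$$
The function $\chi_j$ is Lipschitz and equals $(P-1)/P^2$ on constant vectors. Therefore
$$\|G_j^s(\mathbf p^\circ)-g_s\|\le C\eta_{s+1}^2\sum_k\mathbb E\|S_k^s-S_1^s\|.$$

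Write $S_k^s=\sum_{\tau<s}p_k^\tau+N_k$. The deterministic parts for different $k$ differ by at most $\sum_{\tau<s}d_\tau$. For LinHedge, $N_k=0$. For LinEXP3, $N_k$ is a sum of martingale differences, so (2) and (8) give
$$\mathbb E\|N_k\|^2\le\frac C\gamma\sum_{\tau<s}\|p_k^\tau\|^2\le\frac{Cs\,\epsilon_s^2}{\gamma}.$$
Since $s\eta_s^2\le a\gamma$, we get $\eta_{s+1}\mathbb E\|N_k\|\le C\epsilon_s$. ∎

**Uniqueness.** Choose $s\in[T]$ to maximize $\lambda^{-2s}d_s$. Then
$$d_\tau\le\lambda^{2(\tau-s)}d_s\qquad\text{for all }\tau. \tag{9}$$
It suffices to show that $d_s=0$. This is clear if $s=T$, so assume $s<T$.

By (9), $\sum_{\tau<s}d_\tau\le C$. Also $\epsilon_s\le\eta_1^{1/(c-1)}$. Lemma 6 therefore places every $G_1^s(\mathbf p)$, for $\mathbf p\in\mathcal S^P$, in the closed ball $\mathcal B$ of radius $\|g_s\|/2$ about $g_s$.

The map $v\mapsto v_+$ is 1-Lipschitz and fixes $g_s$, so it preserves $\mathcal B$. The map $\phi$ is smooth away from $0$ and homogeneous of degree $1/(c-1)$. Hence
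$$v\mapsto\phi(v_+)\ \text{ is Lipschitz on }\mathcal B\text{ with constant }C\eta_{s+1}^{1/(c-1)-1}. \tag{10}$$

For $\mathbf p,\mathbf p'\in\mathcal S^P$, Lemma 5 and (9) give
$$\|G_1^s(\mathbf p)-G_1^s(\mathbf p')\|\le C\eta_{s+1}d_s\sum_{t>s}\lambda^{-4(t-s)}\sum_{\tau<t}\lambda^{t-\min\{s,\tau\}+2(\tau-s)}\le C\eta_{s+1}d_s. \tag{11}$$
The last step holds because the inner sum is at most $C\lambda^{3(t-s)}$.

The game is symmetric, so (3) shows that each $p\in\mathcal S$ satisfies $p^s=\phi(v_+)$ for some average $v$ of values of $G_1^s$ on $\mathcal S^P$. Such averages lie in $\mathcal B$, and any two differ by at most the bound in (11). By (10),
$$d_s\le C\eta_{s+1}^{1/(c-1)}d_s\le\tfrac12d_s .$$
So $d_s=0$ and $\mathcal S$ is a single point. The equilibrium is thus unique, pure and symmetric.

**The formula.** For LinHedge at a symmetric profile, (4) gives $G_j^s=g_s$, so $p_j^s=q^s$.

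For LinEXP3, all $d_\tau$ now vanish, so Lemma 6 gives $\|G_j^s-g_s\|\le C\eta_{s+1}\epsilon_s$ for every $s<T$. The bound (10) holds for every such $s$, and with (3) it yields $\|p_j^s-q^s\|\le C\epsilon_s\|q^s\|$. Finally, $p_j^T=q^T=0$. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bound

Fix any algorithm and any equilibrium, and let $k_t=\sum_j\mathbb E\|p_j^t\|^c$.

Producer $j$ could follow its strategy before round $s$ and produce nothing from round $s$ on. This leaves its recommendations through round $s$ unchanged. Hence
$$\sum_{t=s}^{T-1}\beta^t\,\mathbb E\|p_j^t\|^c\le\sum_{t=s+1}^T\beta^t\Pr[A^t=j].$$
Summing over $j$ gives
$$V_s:=\sum_{t=s}^{T-1}\beta^{t-s}(\beta-k_t)\ge0 .$$
With $V_T=0$ we have $\beta-k_s=V_s-\beta V_{s+1}$. Therefore
$$\sum_{s<T}(\beta-k_s)=V_1+(1-\beta)\sum_{s=2}^{T-1}V_s\ge0 .$$
So the undiscounted average of $k_1,\dots,k_{T-1}$ is at most $\beta$.

The user $u^t$ is independent of the content. Homogeneity and Jensen's inequality give
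$$\mathrm{Wel}_t\le\mathbb E\max_j\langle u^t,p_j^t\rangle\le\omega\,\mathbb E\Big[\Big(\sum_j\|p_j^t\|^c\Big)^{1/c}\Big]\le\omega k_t^{1/c}.$$
Applying Jensen's inequality again, over $t$, yields $\mathrm{Wel}\le\beta^{1/c}\omega$.

### 5.2 A formula for $\omega$

Let $c'=c/(c-1)$. For a measurable partition $(E_j)_{j\in[P]}$ of the users, put $m_j=\mathbb E[u\,\mathbb 1_{E_j}(u)]$.

The quantity $\mathbb E\max_j\langle u,p_j\rangle$ is the maximum of $\sum_j\langle m_j,p_j\rangle$ over partitions. By Hölder's inequality and its equality case,
$$\omega=\max_{(E_j)}\Big(\sum_j\|m_j\|^{c'}\Big)^{1/c'}. \tag{12}$$
The maximum is attained by the partition induced by any maximizer in the definition of $\omega$.

Fix an optimal partition. Producers whose cells have measure zero will never be recommended, and we omit them. For the others put
$$x_j=\mathcal D(E_j),\qquad y_j=(\|m_j\|/\omega)^{c'},\qquad v_j=m_j/\|m_j\|.$$
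Both $x$ and $y$ are positive probability vectors, and $y_j^{1/c}\|m_j\|=\omega y_j$.

### 5.3 The algorithm

In the optimum defining $\omega$, producer $j$ bears the share $y_j$ of the cost but attracts the share $x_j$ of the users. We move traffic to cover the difference, and enforce quality with a threshold test, as in [1].

Fix $\theta\in(0,1]$ and $\varepsilon\in(0,1)$, and put
$$z_j=(1-\theta)x_j+\theta y_j,\qquad \rho_j=\min\{1,z_j/x_j\},\qquad p_j^*=(1-\varepsilon)(\beta z_j)^{1/c}v_j .$$

Route a user in $E_j$ to producer $j$ with probability $\rho_j$. The remaining mass is $\sum_j(x_j-z_j)_+=\sum_j(z_j-x_j)_+$. Distribute it among the producers in proportion to $(z_j-x_j)_+$. Producer $j$ then receives total probability $z_j$.

In round $t$, recommend the routed producer $j$ if $t=1$ or if $p_j^{t-1}\ge p_j^*$ coordinatewise. Otherwise output $\bot$.

Up to an additive constant, the utility of producer $j$ is
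$$\sum_{t<T}\beta^t\big(\beta z_j\mathbb 1[p_j^t\ge p_j^*]-\|p_j^t\|^c\big)-\beta^T\|p_j^T\|^c .$$
Since $\|p_j^*\|^c<\beta z_j$, the sequence $(p_j^*,\dots,p_j^*,0)$ is strictly dominant. For $t<T$, using $z_j\ge\theta y_j$,
$$\mathrm{Wel}_t\ge\sum_j\rho_j\langle m_j,p_j^*\rangle\ge(1-\varepsilon)\,\theta^{1/c}\,W^*\sum_j\rho_jy_j. \tag{13}$$

For $r>0$ we have $\min\{1,r\}\ge1-1/(4r)$. Thus
$$\rho_j=1-\theta+\theta\min\{1,y_j/x_j\}\ge1-\frac{\theta x_j}{4y_j},\qquad\text{so}\qquad \sum_j\rho_jy_j\ge1-\frac\theta4. \tag{14}$$
Optimizing $\theta$ and letting $\varepsilon\to0$ proves $\mathrm{OPT}_{\rm full}\ge\kappa_cW^*$.

### 5.4 The exact cases

If $x=y$, then (13) with $\theta=1$ gives $(1-\varepsilon)W^*$. We show that this happens in both cases.

(i) If $c\le2$, then $c'\ge2$. Since $\langle m_j,m_k\rangle\ge0$,
$$\Big(\sum_j\|m_j\|^{c'}\Big)^{1/c'}\le\Big(\sum_j\|m_j\|^2\Big)^{1/2}\le\|\bar u\|.$$
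So the one-cell partition is optimal, and it has $x=y$.

(ii) With two equally likely users, a partition either keeps them together or separates them. The values in (12) are $\|\bar u\|$ and $2^{-1/c}$ respectively, and $x=y$ for whichever is optimal. ∎

## 6. Proof of Theorem 4

### 6.1 A bandit template

Fix a possibly randomized routing rule $J(u)\in[P]$ and functions $\psi_j(u,r)\in[0,1]$. In each round the platform flips an independent fair coin.

- **Heads (test round).** Recommend $J(u^t)$ and observe the reward $r^t$.
- **Tails.** If round $t-1$ was a test round that recommended $j$, recommend $j$ again with probability $\psi_j(u^{t-1},r^{t-1})$. In all other cases output $\bot$.

This uses only bandit feedback. Up to a constant, producer $j$'s utility is $\sum_{t<T}\beta^t\Phi_j(p_j^t)-\beta^T\|p_j^T\|^c$, where
$$\Phi_j(p)=\frac\beta4\,\mathbb E\big[\mathbb 1[J(u)=j]\,\psi_j(u,\langle u,p\rangle)\big]-\|p\|^c .$$
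If each $\Phi_j$ has a unique maximizer $p_j^*$, then $(p_j^*,\dots,p_j^*,0)$ is strictly dominant, and
$$\mathrm{Wel}_t\ge\tfrac12\,\mathbb E\langle u,p^*_{J(u)}\rangle\qquad(t<T). \tag{15}$$

**Proof of (c).** Use the routing of Section 5.3 with $\theta=1$. Put $p_j^*=\frac14(\beta y_j)^{1/c}v_j$ and $\psi_j(u,r)=\mathbb 1[r=\langle u,p_j^*\rangle]$.

Hyperplanes are null, so $\Phi_j(p)=\frac14\beta y_j\mathbb 1[p=p_j^*]-\|p\|^c$. Since $4^{-c}<1/4$, its unique maximizer is $p_j^*$. By (14) and (15), $\mathrm{Wel}_t\ge\frac12\cdot\frac14\cdot\frac34W^*$. ∎

### 6.2 Proof of (a)

For general $\mathcal D$ we use capped linear rewards, a standard form of contract.

**Lemma 7.** Let $(E_j)$ be a partition of the users, with $m_j$ as above. Let $v_j\ge0$ be unit vectors and let $\ell(u)\ge0$ be bounded. Suppose that
$$\ell(u)\langle u,v_j\rangle\le1\ \text{ on }E_j,\qquad \mathbb E[\mathbb 1_{E_j}(u)\,\ell(u)\,u]=\alpha_jv_j\ \text{ with }\alpha_j>0 .$$
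Then some bandit algorithm achieves, in strictly dominant strategies,
$$\mathrm{Wel}_t\ge\tfrac18\,\beta^{1/c}\sum_j\alpha_j^{1/c}\langle m_j,v_j\rangle\qquad(t<T).$$

*Proof.* Route $E_j$ to $j$. Put $n_j=(\beta\alpha_j/(4c))^{1/c}$ and, for $u\in E_j$,
$$\psi_j(u,r)=\ell(u)\min\{r/n_j,\ \langle u,v_j\rangle\}\in[0,1].$$
For every $\xi\in\mathbb R^D_{\ge0}$,
$$\Phi_j(n_j\xi)\le\frac{\beta\alpha_j}4\Big(\langle v_j,\xi\rangle-\frac{\|\xi\|^c}{c}\Big),$$
with equality at $\xi=v_j$. The right side is uniquely maximized at $\xi=v_j$. So $p_j^*=n_jv_j$. Now apply (15) and $(4c)^{-1/c}\ge1/4$. ∎

**First design.** Take an optimal partition in (12), with $\ell=1$, $v_j=m_j/\|m_j\|$ and $\alpha_j=\|m_j\|$. Since $1+1/c\le c'$, Lemma 7 gives
$$\mathrm{Wel}_t\ge\tfrac18\beta^{1/c}\sum_j\|m_j\|^{1+1/c}\ge\tfrac18\beta^{1/c}\omega^{1+1/c}. \tag{16}$$

**Second design.** We use one producer and choose a direction that many users can verify. The construction is a truncated version of the first-order condition for proportional fairness [6].

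Let $\mu=\|\bar u\|\ge D^{-1/2}$. With $1/0=\infty$, define
$$f(r)=\tfrac12\min\{\sqrt D,\,1/r\}+\tfrac12\min\{\mu^{-1/2},\,1/r\}.$$
This function is continuous on $[0,1]$ and satisfies
$$0<f\le\sqrt D,\qquad rf(r)\le1,\qquad rf(r)+f(r)/\sqrt D\ge\tfrac12. \tag{17}$$

The nonnegative part of the unit sphere is homeomorphic to a simplex. The map sending $v$ to the normalization of $\mathbb E[f(\langle u,v\rangle)u]$ is a continuous self-map of it. By Brouwer's theorem, there are a unit vector $v\ge0$ and $\alpha>0$ with
$$\mathbb E[f(r)\,u]=\alpha v,\qquad\text{where }r=\langle u,v\rangle. \tag{18}$$
Put $w=\mathbb Er=\langle\bar u,v\rangle$. We take the inner product of (18) with three vectors.

1. With $v$: we get $\alpha=\mathbb E[rf(r)]\le\min\{1,\sqrt D\,w\}$.

2. With $\mathbf 1$: we get $\mathbb Ef(r)\le\alpha\sqrt D$. Taking expectations in the last inequality of (17) then gives $\alpha\ge1/4$. By step 1, $w\ge1/(4\sqrt D)$.

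3. With $\bar u/\mu$: the variable $\langle u,\bar u/\mu\rangle$ lies in $[0,1]$ and has mean $\mu$. Also $f(r)\ge1/(2\sqrt\mu)$ when $r\le\sqrt\mu$. By Markov's inequality,
$$\frac w\mu\ge\frac{\alpha w}\mu\ge\frac{\mu-\Pr[r>\sqrt\mu]}{2\sqrt\mu}\ge\frac{\sqrt\mu}2-\frac w{2\mu}.$$
So $w\ge\mu^{3/2}/3$.

Lemma 7, with one cell and $\ell(u)=f(\langle u,v\rangle)$, now gives
$$\mathrm{Wel}_t\ge\tfrac18\beta^{1/c}\alpha^{1/c}w\ge\tfrac1{128}\beta^{1/c}\max\{D^{-1/2},\mu^{3/2}\}. \tag{19}$$

Recall that $\omega=\mu$ when $c\le2$. So for every $c$, the better of (16) and (19) is at least
$$\tfrac1{128}\beta^{1/c}\max\{\omega^{1+1/b},D^{-1/2}\}.$$
The maximum is at least the geometric mean with weights $b/(b+1)$ and $1/(b+1)$, which equals $\omega D^{-1/(2b+2)}$. ∎

### 6.3 Proof of (b)

Let $\delta=D^{-b/(2b+2)}$. Let $\mathcal D$ put mass $\delta$ on the coordinate vector $e_1$ and spread the rest uniformly over $e_2,\dots,e_D$. Then $W^*\ge\beta^{1/c}\delta$.

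Fix any bandit algorithm and any equilibrium. Let $p$ be the round-$t$ vector of a best response, and let $p(1)$ be its first coordinate.

Suppose the producer sets that coordinate to zero. Couple the two runs using the same users and the same internal randomness. They give identical observations and recommendations unless $u^t=e_1$. The expected discounted loss in recommendations is therefore at most $\delta\beta^tR^c$. Hence
$$\|p\|^c-\big(\|p\|^2-p(1)^2\big)^{c/2}\le\delta R^c .$$

If $c\ge2$, the left side is at least $p(1)^c$, by superadditivity of $x\mapsto x^{c/2}$. If $c<2$ and $p\ne0$, concavity and (1) show that it is at least $\frac c2\|p\|^{c-2}p(1)^2\ge\frac12R^{c-2}p(1)^2$. In both cases
$$p(1)\le\sqrt2\,R\,\delta^{1/b}.$$
So user $e_1$ contributes at most $\sqrt2R\,\delta^{1+1/b}=R\sqrt{2/D}$ to $\mathrm{Wel}_t$.

By Cauchy–Schwarz and (1), the other users contribute at most
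$$\frac1{D-1}\sum_{i\ge2}\max_jp_j^t(i)\le\Big(\frac1{D-1}\sum_j\|p_j^t\|^2\Big)^{1/2}\le R\sqrt{2P/D}.$$
Thus $\mathrm{Wel}_t\le3R\sqrt{P/D}$. Dividing by $\beta^{1/c}\delta$ proves (b). ∎

## 7. Scope

Theorem 2 needs a small initial learning rate. The threshold is independent of $T$, but may depend on $P,\beta,c,\mathcal D$ and $a$. Theorem 1(a) and (b) need no such restriction.

The upper bound in Theorem 3 concerns average welfare, and hence any guarantee that holds in every round $t<T$. A single round can exceed $W^*$. For $c>2$ and general $\mathcal D$, the exact optimum within $[\kappa_cW^*,W^*]$ remains open.

Like PunishUserUtility, the algorithms here know $\beta$, $c$ and $\mathcal D$, and no claim is made about the cost of computing their parameters. The bandit algorithms use the action $\bot$ in equilibrium. Theorem 4(c) relies on the model's noiseless feedback.
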